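\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[a4paper,scale={0.72},marginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cR}{\mathcal{R}}

\title[Maximum of conditioned random walks: a short proof]
{A short proof of uniform integrability\\ for the maximum of conditioned random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna showed that the squared maximum of a centered random walk with finite
variance, divided by the number of steps, remains uniformly integrable when the walk
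or its bridge is required to stay positive or to avoid zero. We give a short proof.
It rests on a stronger fact: up to constants, each of these maxima has a tail no larger
than that of the maximum of an unconditioned walk of twice the length.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the maximum of a centered random walk with finite variance,
conditioned on events of small probability.

\smallskip

Section~\ref{sec:results} recalls the \emph{uniform integrability} theorem of
Caravenna \cite{Car18}, which concerns six laws: the walk and its bridge, each of them
unconstrained, kept positive, or kept away from zero. We then state a
\emph{comparison inequality}, which reduces all six to the unconditioned walk.
The idea, which builds on Bolthausen \cite{Bol76}, is that a free walk of length $2n$
contains an exact copy of the conditioned walk of length $n$, with a probability
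that stays bounded away from zero.

\smallskip

The proofs occupy Sections~\ref{sec:ui} and~\ref{sec:comp}. They use only
the maximal inequalities of Kolmogorov and Doob, and the central and local limit
theorems for the \emph{unconditioned} walk.

\section{Conditioned walks and their maximum}
\label{sec:results}

Let $S_0 = 0$ and $S_n = X_1 + \dots + X_n$, with $(X_i)_{i\in\N}$ independent and
identically distributed. Our hypotheses are those of \cite{Car18}.

\begin{assumption}\label{ass}
The steps have mean zero and variance $\sigma^2 \in (0,\infty)$, and we are in one of two cases.
\begin{itemize}
\item \emph{Discrete case:} $X_1 \in \Z$, and $\P(S_n = 0) > 0$ for all large $n$.
\item \emph{Continuous case:} $X_1$ has a density, and $S_n$ has a bounded density for some $n$.
\end{itemize}
\end{assumption}

Let $\lambda$ be the counting measure on $\Z$ or the Lebesgue measure on $\R$,
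according to the case. Let $f$ be the density of $X_1$ with respect to $\lambda$,
and $f_n$ its $n$-fold convolution. Gnedenko's local limit theorem
\cite[Ch.~VII, Theorems~1 and~7]{Pet75} states that
$\sqrt{n}\, f_n(x) - d\,\varphi(x/\sqrt{n}) \to 0$ uniformly in $x$, where
$\varphi$ is the $N(0,\sigma^2)$ density. Here $d=1$ and $x\in\R$ in the continuous case;
in the discrete case $d$ is the largest integer with $X_1 \in d\Z$ a.s., and $x \in d\Z$.
We only need the following consequence: for large $n$,
\begin{equation}\label{eq:llt}
	f_n(0) \ge \frac{c}{\sqrt{n}} \,, \qquad \sup_x f_n(x) \le \frac{C}{\sqrt{n}} \,.
\end{equation}
Throughout, $c, C \in (0,\infty)$ depend only on the law of $X_1$ and may change from line to line.

\smallskip

The constraint on the path is described by a set
\begin{equation*}
	A \in \big\{\, \R \,,\ (0,\infty) \,,\ \R\setminus\{0\} \,\big\} \,.
\end{equation*}
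For a \emph{free endpoint}, we put
\begin{equation*}
	E_n := \{S_1, \dots, S_n \in A\} \,, \qquad p_n := \P(E_n) > 0 \,, \qquad
	\P_n^A := \P\big( (S_0,\dots,S_n) \in \cdot \,\big|\, E_n \big) \,.
\end{equation*}
For a \emph{pinned endpoint}, we consider on paths $s = (s_0, \dots, s_n)$ with
$s_0 = s_n = 0$ the measure
\begin{equation*}
	\mu_n(\dd s) := \prod_{i=1}^n f(s_i - s_{i-1}) \; \lambda(\dd s_1) \cdots \lambda(\dd s_{n-1}) \,,
\end{equation*}
whose total mass is $f_n(0)$, and we put
\begin{equation*}
	H_n := \{s_1, \dots, s_{n-1} \in A\} \,, \qquad r_n := \mu_n(H_n) \,, \qquad
	\P_n^{A,0} := \frac{\mu_n(\,\cdot \cap H_n)}{r_n} \,.
\end{equation*}
Thus $A = \R$ gives the walk and the bridge, $A = (0,\infty)$ gives the meander and the
excursion, and $A = \R\setminus\{0\}$ gives the laws $\P_n^{\mathrm{mea2}}$ and
$\P_n^{\mathrm{exc2}}$ of \cite{Car18}. We shall see that $0 < r_n < \infty$ for large $n$;
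the convention for small $n$ is in Remark~\ref{rem:small}.

\smallskip

Write $M_k := \max_{0\le i\le k} |S_i|$, and use the same symbol for this function of a path $s$.
The result to be proved is the following. It combines Theorems~2.2 and~2.4 of \cite{Car18}
(we follow the numbering of the arXiv version).

\begin{theorem}[Caravenna]\label{th:ui}
Under Assumption~\ref{ass}, for each of the three sets $A$, and for
$\Q_n = \P_n^A$ or $\Q_n = \P_n^{A,0}$,
\begin{equation}\label{eq:ui}
	\lim_{K\to\infty} \ \sup_{n\in\N} \
	\E_{\Q_n}\Big[ \tfrac{M_n^2}{n} \,;\, \tfrac{M_n^2}{n} > K \Big] = 0 \,.
\end{equation}
\end{theorem}

We obtain it from a comparison with the unconditioned walk.

\begin{theorem}\label{th:comp}
Under Assumption~\ref{ass}, there are $C, n_0 < \infty$ such that, for each of the
six laws $\Q_n$ above,
\begin{equation}\label{eq:comp}
	\Q_n(M_n > x) \,\le\, C \, \P(2 M_{2n} > x) \qquad \text{for all } n \ge n_0,\ x \ge 0 \,.
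\end{equation}
\end{theorem}

Theorem~\ref{th:comp} is proved in three steps. We treat free endpoints by \emph{finding the
conditioned walk inside a free one}. We then treat pinned endpoints by \emph{cutting the
path into three blocks}. The lower bound on $r_n$ that this requires comes from
\emph{rotating the steps}.

\begin{remark}
The proof in \cite{Car18} relies on local asymptotics for walks conditioned to stay
positive \cite{CC13,VV09}, on the Harris inequality, and on computing the limiting second
moment of the meander from \cite{Bol76,Car05}. For walks that avoid zero it also needs
local asymptotics for the hitting time of a point \cite{Kes63,Uch11}.
None of these results is used here. Moreover, \eqref{eq:comp} gives more than \eqref{eq:ui}:
every moment or tail bound for the free maximum carries over to the six laws, up to constants.
\end{remark}

\begin{remark}
The devices we combine have earlier sources. Bolthausen \cite{Bol76} realized the meander
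as a piece of the free walk, starting at a random time. Our observation is that
restricting this time to $[0,n)$ costs only a constant factor and does not change the law
of the piece. The closest argument in \cite{Car18} is Step~2 of Section~5, which cuts a walk of
length $2n$ at its last zero; the final piece then has a random length, and a further
argument is needed to compare different lengths. A window of fixed length avoids this.

Reversing time to reduce a pinned path to its first half is standard, and is used
in \cite{Car18}, as is the argument with Doob's inequality in Section~\ref{sec:ui}.
The three-block estimate follows the upper bound in the ballot theorem of Addario-Berry and
Reed \cite{AR08}. Rotation of the steps is classical; see \cite{ADJ13} for its use in
bounding the maximum of an excursion with steps $\ge -1$.
\end{remark}

\begin{remark}\label{rem:small}
For $n < n_0$ we follow \cite[Remark~2.5]{Car18} and allow any laws under which $M_n \in L^2$.
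This includes the definitions above whenever the conditioning event has positive probability.
It also includes the pinned laws in the continuous case whenever $r_n > 0$ and $f_{n-1}$ is
bounded, because $M_n^2 \le n \sum_i (s_i - s_{i-1})^2$ and each term of the sum has
$\mu_n$-integral at most $\sigma^2 \sup f_{n-1}$.
\end{remark}

\section{Proof of Theorem~\ref{th:ui}}
\label{sec:ui}

We assume Theorem~\ref{th:comp}. Integrating \eqref{eq:comp} gives, for $n \ge n_0$,
\begin{equation*}
	\E_{\Q_n}\Big[ \tfrac{M_n^2}{n} \,;\, \tfrac{M_n^2}{n} > K \Big]
	\,\le\, 8C \; \E\Big[ \tfrac{M_{2n}^2}{2n} \,;\, \tfrac{M_{2n}^2}{2n} > \tfrac{K}{8} \Big] \,.
\end{equation*}
Finitely many integrable variables do not affect uniform integrability. It therefore
suffices to prove \eqref{eq:ui} for the unconditioned walk, with $\limsup_n$ in place of $\sup_n$.

Fix $a > 0$. We have $y \le 2(y-a)$ for $y > 2a$, and $((|S_i|/\sqrt{n} - a)^+)_{i \le n}$
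is a submartingale. By Doob's $L^2$ inequality,
\begin{equation*}
	\E\Big[ \tfrac{M_n^2}{n} \,;\, \tfrac{M_n^2}{n} > 4a^2 \Big]
	\,\le\, 16 \, \E\Big[ \Big( \big( \tfrac{|S_n|}{\sqrt{n}} - a \big)^+ \Big)^2 \Big]
	\,\le\, 16 \, \Big( \sigma^2 - \E\Big[ \tfrac{S_n^2}{n} \wedge a^2 \Big] \Big) \,,
\end{equation*}
where we used $((|z|-a)^+)^2 \le z^2 - (z^2 \wedge a^2)$. By the central limit theorem,
the right side converges as $n\to\infty$ to $16\,(\sigma^2 - \E[Z^2 \wedge a^2])$, with
$Z \sim N(0,\sigma^2)$. This tends to $0$ as $a \to \infty$. \qed

\section{Proof of Theorem~\ref{th:comp}}
\label{sec:comp}

In the continuous case the sets $\R\setminus\{0\}$ and $\R$ define the same laws, so we
consider $A = \R\setminus\{0\}$ in the discrete case only.

\medskip
\noindent
\textbf{Step 1.}
We prove \eqref{eq:comp} for $\Q_n = \P_n^A$, for every $n \in \N$.
This is trivial when $A = \R$. Otherwise, define the random set of times
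\begin{equation*}
	\cR := \begin{cases}
	\{k \ge 0 : \ S_k = \min_{0 \le j \le k} S_j\} & \text{if } A = (0,\infty) \,, \\
	\{k \ge 0 : \ S_k = 0\} & \text{if } A = \R\setminus\{0\} \,.
	\end{cases}
\end{equation*}
In both cases $0 \in \cR$, and $S_k \le 0$ for $k \in \cR$. Consider the events
\begin{equation*}
	F_k := \{k \in \cR\} \cap \{ S_{k+j} - S_k \in A \ \text{ for } 1 \le j \le n \} \,,
	\qquad 0 \le k < n \,.
\end{equation*}
If $k \in \cR$, the next element of $\cR$ is the first $k' > k$ with $S_{k'} - S_k \notin A$.
So $F_k$ says that $k \in \cR$ and $\cR \cap (k,k+n] = \emptyset$. This has two consequences.
\begin{itemize}
\item The events $F_0, \dots, F_{n-1}$ are disjoint.
\item One of them occurs on $G_n := \{S_j > 0 \text{ for } n \le j \le 2n\}$.
Indeed, on $G_n$ the set $\cR$ misses $[n,2n]$, and we can take for $k$ its last element before $n$.
\end{itemize}
The event $G_n$ occurs if $S_n > 2\sigma\sqrt{n}$ and
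$\max_{j \le n} |S_{n+j} - S_n| \le 2\sigma\sqrt{n}$. By Kolmogorov's inequality,
$\P(G_n) \ge \frac34 \, \P(S_n > 2\sigma\sqrt{n})$, which has a positive limit by the
central limit theorem. Also $\P(G_n) \ge \P(X_1 > 0)^{2n} > 0$ for each $n$.
Hence $\gamma := \inf_n \P(G_n) > 0$.

The event $\{k \in \cR\}$ depends only on $X_1, \dots, X_k$, so
$\P(F_k) = \P(k \in \cR) \, p_n$. Summing over $k$, we get
\begin{equation}\label{eq:vp}
	\gamma \,\le\, v_n \, p_n \,\le\, 1 \,, \qquad \text{where} \quad
	v_n := \sum_{k=0}^{n-1} \P(k \in \cR) \,.
\end{equation}
By the same independence and disjointness,
\begin{equation*}
	v_n \, \P(E_n,\, M_n > x)
	\,=\, \sum_{k=0}^{n-1} \P\Big( F_k \,,\ \max_{j \le n} |S_{k+j} - S_k| > x \Big)
	\,\le\, \P(2 M_{2n} > x) \,.
\end{equation*}
Dividing by $v_n p_n \ge \gamma$ yields $\P_n^A(M_n > x) \le \gamma^{-1} \, \P(2M_{2n} > x)$. \qed

\medskip
\noindent
\textbf{Step 2.}
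Let $\hat p_k := \P(-S_1, \dots, -S_k \in A)$ and $\ell := \lfloor n/4 \rfloor$.
We prove \eqref{eq:comp} for $\Q_n = \P_n^{A,0}$, assuming that for large $n$
\begin{equation}\label{eq:ratio}
	r_n \,\ge\, \frac{c}{\sqrt{n}} \; p_\ell \, \hat p_\ell \,.
\end{equation}
In particular $0 < r_n \le f_n(0) < \infty$, so $\P_n^{A,0}$ is well defined.

Cut the $n$ steps into consecutive blocks of lengths $m := \lceil n/2 \rceil$,
$h := n - m - \ell$ and $\ell$; note that $m, h \ge \ell$.
In the integral defining $\mu_n(H_n,\, M_m > x)$, drop the constraint on the $s_i$
with $m < i < n-\ell$ and integrate these variables out. The middle block becomes the factor
$f_h(s_{n-\ell} - s_m)$, which is at most $C/\sqrt{n}$ by \eqref{eq:llt}.
After this bound the other two blocks decouple. The first integrates to
$\P(E_m,\, M_m > x)$. The last, read backwards from $s_n = 0$, is a path of the walk $-S$ that
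stays in $A$, so it integrates to $\hat p_\ell$. Therefore
\begin{equation}\label{eq:half}
	\P_n^{A,0}(M_m > x)
	\,\le\, \frac{C \, p_m \, \hat p_\ell}{\sqrt{n} \; r_n} \; \P_m^A(M_m > x)
	\,\le\, C \, \P(2M_{2n} > x) \,,
\end{equation}
where we used $p_m \le p_\ell$, \eqref{eq:ratio}, Step~1 and $M_{2m} \le M_{2n}$.

Under $\P_n^{A,0}$, the reversed path $(s_{n-i})_{0 \le i \le n}$ has the pinned law
of the walk $-S$, with the same set $A$. This walk satisfies Assumption~\ref{ass} and has the same
$M_{2n}$, $r_n$ and $p_\ell \, \hat p_\ell$. So \eqref{eq:half} also holds with
$\max_{n-m \le i \le n} |s_i|$ in place of $M_m$.
Since $[0,m]$ and $[n-m,n]$ cover $[0,n]$, adding the two bounds gives \eqref{eq:comp}. \qed

\medskip
\noindent
\textbf{Step 3.}
We prove \eqref{eq:ratio}. If $A = \R$, then $p_\ell = \hat p_\ell = 1$ and $r_n = f_n(0)$,
so this is \eqref{eq:llt}. For the other two sets it is enough to show that, for large $n$,
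\begin{equation}\label{eq:two}
	p_\ell \, \hat p_\ell \le \frac{C}{\ell} \qquad \text{and} \qquad r_n \ge \frac{c}{n^{3/2}} \,.
\end{equation}

The first bound follows from $p_\ell \le 1/v_\ell$, see \eqref{eq:vp}.
If $A = (0,\infty)$, reversing the order of the first $k$ steps gives
$\P(k \in \cR) = \P(S_1, \dots, S_k \le 0) \ge \hat p_\ell$ for $k < \ell$, whence
$v_\ell \ge \ell \, \hat p_\ell$.
If $A = \R\setminus\{0\}$, then $\hat p_\ell = p_\ell$ and
$v_\ell = \sum_{k<\ell} \P(S_k = 0) \ge c \sqrt{\ell}$ by \eqref{eq:llt}.

For the second bound we may take $A = (0,\infty)$, the smaller of the two sets.
A cyclic rotation of the $n$ steps preserves $\mu_n$: it leaves $\prod_i f(s_i - s_{i-1})$
unchanged, and acts on $(s_1, \dots, s_{n-1})$ as an integer linear map of determinant $\pm 1$.
Hence the $n$ events $\{s_k = \min_i s_i\}$, $0 \le k < n$, have equal measure.
They cover all paths, and the one with $k = 0$ says that the path is nonnegative. Thus
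\begin{equation}\label{eq:rot}
	\mu_n(s_1, \dots, s_{n-1} \ge 0) \,\ge\, \frac{f_n(0)}{n} \,\ge\, \frac{c}{n^{3/2}} \,.
\end{equation}
In the continuous case the left side equals $r_n$. In the discrete case, fix
$a, b \in \N$ with $f(a) > 0$ and $f(-b) > 0$. A path made of $b$ steps $+a$, then
the steps of a nonnegative bridge of length $n-a-b$, then $a$ steps $-b$, belongs to $H_n$.
Applying \eqref{eq:rot} to the middle part, we obtain
$r_n \ge f(a)^b f(-b)^a \, c \, n^{-3/2}$.
This proves \eqref{eq:two}, and with it Theorem~\ref{th:comp}. \qed

\begin{remark}
For a discrete walk of period $T \ge 2$, the same proof works if the pinned laws are
restricted to $n \in T\N$. Indeed, the upper bound in \eqref{eq:llt} still holds for all $n$
and the lower bound holds along $T\N$. This suffices for $v_\ell \ge c\sqrt{\ell}$,
and for the last argument because $a + b \in T\N$.
\end{remark}

\end{document}
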